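\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\hw}{\widehat w}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textbf{A Stability Classification of the Parametrically Driven Schr\"odinger Soliton in Every Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the spectral stability of the phase-locked ground state of the parametrically driven, damped nonlinear Schr\"odinger equation
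\[
i\psi_t+\Delta\psi-\psi+|\psi|^{p-1}\psi=h\overline\psi-i\gamma\psi,\qquad x\in\R^N,
\]
for all $N\ge1$ and all energy-subcritical $p$. Stability requires the effective forcing $\sqrt{h^2-\gamma^2}$ to lie in an admissible interval, which is $(0,1)$ when $p\ge3$. In that interval, the soliton is strictly spectrally stable exactly when the damping exceeds a critical value, which is determined by one zero of a scalar function. We prove that the critical damping is finite on the whole interval if and only if $p\le1+4/N$, and that it is then uniformly bounded. As an application, strong damping makes the driven Townes soliton ($N=2$, $p=3$) asymptotically stable for all $\gamma<h<\sqrt{1+\gamma^2}$. This establishes the stabilization found numerically by Barashenkov, Alexeeva and Zemlyanaya in 2002. On the line, we prove that the undamped soliton has exactly one stability threshold when $3\le p<5$, and is unstable at every forcing when $p\ge5$. The main steps are a lower bound for the real part of the zero and the exclusion of even embedded eigenvalues.
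\end{abstract}

\section{Introduction}

The parametrically driven, damped nonlinear Schr\"odinger equation is the amplitude equation of a weakly dissipative oscillatory medium forced near twice its natural frequency. It describes Faraday waves in a vibrated channel \cite{Miles}, easy-plane ferromagnets and Josephson junctions \cite{BBK}, fibers with phase-sensitive amplification \cite{KS}, optical parametric oscillators \cite{PK} and planar oscillons \cite{BAZ}. In each setting, a basic question is whether the forcing can sustain a stable localized state against the losses.

We study this question for
\begin{equation}\label{pnls}
i\psi_t+\Delta\psi-\psi+|\psi|^{p-1}\psi=h\overline\psi-i\gamma\psi,\qquad x\in\R^N,
\end{equation}
where $h>\gamma\ge0$, $p>1$ and $(N-2)p<N+2$. Let $w$ be the unique positive radial solution of
\begin{equation}\label{eq-w}
\Delta w-w+w^p=0\quad\text{in }\R^N,\qquad w(x)\to0\quad\text{as }|x|\to\infty .
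\end{equation}
Set $\kappa=\sqrt{h^2-\gamma^2}$, $\Omega=1+\kappa$ and $he^{2i\theta}=\kappa+i\gamma$. Then
\[
\psi_+(x)=\Omega^{1/(p-1)}e^{-i\theta}w(\sqrt\Omega\,x)
\]
is a stationary solution of \eqref{pnls}. The second soliton, obtained by replacing $\kappa$ with $-\kappa$, is always unstable \cite{BBK,BAZ,CN} and will not be considered. The substitution $\psi=\Omega^{1/(p-1)}e^{-i\theta}(\Phi_1+i\Phi_2)(\Omega t,\sqrt\Omega\,x)$ gives
\begin{equation}\label{scaled}
\begin{aligned}
\partial_t\Phi_1&=(-\Delta+1-\eps-|\Phi|^{p-1})\Phi_2,\\
\partial_t\Phi_2&=-(-\Delta+1-|\Phi|^{p-1})\Phi_1-2\Gamma\Phi_2,
\end{aligned}
\qquad \eps=\frac{2\kappa}{1+\kappa},\quad \Gamma=\frac{\gamma}{1+\kappa}.
\end{equation}
The parameters $\eps\in(0,2)$ and $\Gamma\ge0$ are independent. The linearization at $W=(w,0)$ is
\begin{equation}\label{lin}
\cL=\begin{pmatrix}0&L_--\eps\\-L_+&-2\Gamma\end{pmatrix},\qquad
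L_-=-\Delta+1-w^{p-1},\quad L_+=-\Delta+1-pw^{p-1},
\end{equation}
acting in $L^2(\R^N;\C^2)$ with domain $H^2$. For $\eps=\Gamma=0$, the ground state is stable when $p<1+4/N$ and is unstable by collapse otherwise \cite{Caz}. For $\eps>0$, both $L_--\eps$ and $L_+$ are indefinite. The usual Rayleigh quotient is then unavailable, and oscillatory instabilities occur.

For $N=1$ and $p=3$, Barashenkov, Bogdan and Korobov \cite{BBK} removed the damping from the eigenvalue problem by a change of spectral parameter and computed the stability diagram. Numerically, the undamped soliton is stable for $\eps\le\eps_c\approx0.12$ and has a complex quadruplet of eigenvalues for all $\eps_c<\eps<1$; see also \cite{ABP}. Kapitula and Sandstede \cite{KS} proved stability for weak forcing and damping. Promislow and Kutz \cite{PK} and Chang and Promislow \cite{CP} studied the point spectrum and the nonlinear stability of this pulse away from that limit. General powers on the line were investigated by Carre\~no-Navas, \'Alvarez-Nodarse and Quintero \cite{CAQ}, who observed stabilization for some $p\ge5$. Recently, Hu and Shen \cite{HS} characterized the first threshold $\eps_c$ for $3\le p<5$. They proved stability for $\eps\le\eps_c$ and instability in a small interval to the right of $\eps_c$, and they found the correction due to small damping.

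In higher dimensions, Barashenkov, Alexeeva and Zemlyanaya \cite{BAZ} discovered that damping and forcing can suppress the collapse of the planar cubic soliton. Their evidence was a formal expansion at $\eps=0$ with numerically evaluated coefficients, together with a numerical solution of the eigenvalue problem. Carre\~no-Navas \cite{CN} has recently treated general $N$ and $p$. That paper analyzes the nonradial sectors and the splitting of eigenvalues at the origin, and it locates the oscillatory stability boundaries numerically.

To our knowledge, the stabilization in \cite{BAZ} has not been proved for any value of the parameters. It has also remained open whether the quadruplet on the line can return to the imaginary axis at larger forcing. We settle both questions. A rank one modification of $L_+$ reduces the radial problem to a scalar equation for the Cauchy transform of a measure with a single negative atom. Stability is decided by one zero of this equation, and the difficulty is to locate that zero without an explicit formula for $w$. We do so with two exact moments of the measure.

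\subsection{Main results}
Translation invariance forces $(\partial_jw,0)\in\ker\cL$ for $j=1,\dots,N$. We therefore use the following notion.

\begin{definition}
The operator $\cL$ is \emph{strictly spectrally stable} if $0$ is an eigenvalue of algebraic multiplicity $N$ and $\sigma(\cL)\setminus\{0\}\subset\{\Re\lambda\le-\delta\}$ for some $\delta>0$. It is \emph{unstable} if $\sigma(\cL)$ meets $\{\Re\lambda>0\}$.
\end{definition}

The $L^2$ product $\ip\cdot\cdot$ is linear in its second argument, and $\|\cdot\|$ is the $L^2$ norm. Define
\begin{equation}\label{epsstar}
\eps_*:=\inf\{\ip v{L_-v}:\ v\in H^2,\ \|v\|=1,\ v\perp w,\partial_1w,\dots,\partial_Nw\}\in(0,1],
\end{equation}
\begin{equation}\label{bM}
b:=(p-1)\frac{\int w^{p+1}}{\int w^2},\qquad
M:=(p-1)^3\frac{\int w^{2p-2}|\nabla w|^2}{\int w^{p+1}} .
\end{equation}
Let $X$ be the space of radial $L^2$ functions orthogonal to $w$, and put
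\begin{equation}\label{defK}
\hw=\frac w{\|w\|},\qquad g=-\frac1bL_+\hw,\qquad f=g-\hw\in X,\qquad K=L_++b\ip g\cdot g .
\end{equation}
For $0\le\eps<\eps_*$, Lemma~\ref{measure} shows that, with all operators restricted to $X$,
\begin{equation}\label{defG}
G_\eps(z):=b\big\langle f,\big(K-z(L_--\eps)^{-1}\big)^{-1}f\big\rangle=\int\frac{d\mu_\eps(s)}{s-z},
\end{equation}
where $\mu_\eps$ is a finite positive measure on $(0,\infty)$. For $0<\eps<\eps_*$, Lemma~\ref{zero} shows that exactly one $\zeta=\zeta(\eps)\ne0$ with $\Im\zeta\ge0$ satisfies
\begin{equation}\label{principal}
\frac{\eps b}\zeta+\int\frac{d\mu_\eps(s)}{s-\zeta}=1,\qquad
\int\frac{d\mu_\eps(s)}{|s-\zeta|^2}\le\frac{\eps b}{|\zeta|^2}.
\end{equation}
We call $\zeta$ the \emph{principal zero} and define the \emph{critical damping} by
\begin{equation}\label{Gammac}
\Gamma_c(\eps):=\frac{\Im\zeta}{2\sqrt{\Re\zeta}}\quad\text{if }\Re\zeta>0,\qquad
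\Gamma_c(\eps):=\infty\quad\text{if }\Re\zeta\le0 .
\end{equation}

\begin{theorem}\label{main}
Let $N\ge1$, $p>1$ and $(N-2)p<N+2$.
\begin{enumerate}
\item[(i).] $\cL$ is strictly spectrally stable if and only if
\[
\eps<\eps_*\quad\text{and}\quad\Gamma>\Gamma_c(\eps).
\]
It is unstable if $\eps>\eps_*$, or if $\eps<\eps_*$ and $\Gamma<\Gamma_c(\eps)$. When $p\ge3$, one has $\eps_*=1$.

If $\Gamma=\Gamma_c(\eps)=0$, then $\sigma(\cL)\subset i\R$. If $\zeta\notin\R$ and $\Gamma<\Gamma_c(\eps)$, the spectrum in $\{\Re\lambda>0\}$ is one pair of algebraically simple nonreal eigenvalues. If in addition $\Gamma_c(\eps)<\infty$, this pair crosses the imaginary axis transversely at $\pm i\sqrt{\Re\zeta}$ as $\Gamma$ increases through $\Gamma_c(\eps)$.

\item[(ii).] If $p\le1+4/N$, then $\Gamma_c$ is continuous and
\[
\Gamma_c(\eps)\le\sqrt{M/2}\qquad\text{for all }0<\eps<\eps_* .
\]
If $p<1+4/N$, then $\Gamma_c(\eps)=0$ for small $\eps$. If $p=1+4/N$, then
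\begin{equation}\label{limit}
\lim_{\eps\downarrow0}\Gamma_c(\eps)=\sqrt{G_0'(0)/G_0''(0)}>0 .
\end{equation}

\item[(iii).] If $p>1+4/N$, then $\Gamma_c(\eps)=\infty$ for small $\eps$. Let $\Lambda>0$ be the growth rate of the unforced soliton, which is determined by $G_0(-\Lambda^2)=1$. Then
\[
\Gamma_c(\eps)^2\le\frac{\eps bM}{2(\eps b-\Lambda^2)}\qquad\text{whenever }\ \frac{\Lambda^2}b<\eps<\eps_* .
\]

\item[(iv).] If $N=1$ and $3\le p<5$, there is $\eps_c\in\big(0,\frac{5-p}{3p+1}\big)$ such that
\[
\Gamma_c(\eps)=0\quad(0<\eps\le\eps_c),\qquad 0<\Gamma_c(\eps)<\infty\quad(\eps_c<\eps<1).
\]

\item[(v).] If $N=1$ and $p\ge5$, then $\Gamma_c(\eps)>0$ for all $0<\eps<1$. For each fixed $\eps\in(0,1)$, $\Gamma_c(\eps)$ is finite when $p$ is close enough to $5$. For all sufficiently large $p$, $\Gamma_c\equiv\infty$ on $(0,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The number $\eps_c$ is the first threshold of \cite{HS}. What is new in (iv) is that the instability persists on all of $(\eps_c,1)$. For $N=1$ and $p=3$, large damping corresponds to small detuning in \cite{PK,CP}, and we do not claim that stability in this special case is new. The nonradial part of (i) overlaps with \cite{CN}. Formula \eqref{Gammac} is the relation of \cite{BBK,BAZ} between a complex eigenvalue and the damping that neutralizes it.
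\end{remark}

Thus the Vakhitov--Kolokolov exponent $1+4/N$ separates the solitons that can be stabilized at every admissible forcing from those that cannot. In contrast with the unforced equation, the borderline case belongs to the stable side. For $N=2$ and $p=3$, the limit \eqref{limit} was evaluated numerically as $1.00647$ in \cite{BAZ}. Two further numerical observations in \cite{BAZ} are that, for $p=3$, one has $\Gamma_c>0$ when $N=2$ and $\Gamma_c=\infty$ when $N=3$. We prove these two statements only for small $\eps$.

For the cubic equation we obtain a nonlinear result in the original parameters.

\begin{corollary}\label{cubic}
Let $p=3$, $N\in\{1,2\}$ and $\gamma<h<\sqrt{1+\gamma^2}$. Set $\gamma_c(\kappa)=(1+\kappa)\Gamma_c\big(\frac{2\kappa}{1+\kappa}\big)$. If $\gamma>\gamma_c(\kappa)$, there are $\eta,\delta,C>0$ such that every solution of \eqref{pnls} with $\|\psi(0)-\psi_+\|_{H^2}<\eta$ exists for all $t\ge0$ and satisfies
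\[
\|\psi(t)-\psi_+(\cdot-x_\infty)\|_{H^2}\le Ce^{-\delta t}\|\psi(0)-\psi_+\|_{H^2}
\]
for some $x_\infty\in\R^N$. If $\gamma<\gamma_c(\kappa)$, then $\psi_+$ is Lyapunov unstable under radial $H^2$ perturbations. In particular, if $\gamma\ge\sqrt{2M}$, then $\psi_+$ is asymptotically stable up to translation for every $h\in(\gamma,\sqrt{1+\gamma^2})$.
\end{corollary}

\section{Preliminaries: Spectrum of the Operators $L_\pm$}
Throughout the paper we write $V=w^{p-1}$ and $A=L_--\eps$. We begin with classical facts, for which we refer to \cite{Wein,Kwong,CGNT}.

\begin{lemma}\label{known}
The function $w$ is smooth, $w'(r)<0$ for $r>0$, and $-w'/w\to1$ as $r\to\infty$. The operators $L_\pm$ have essential spectrum $[1,\infty)$. One has $L_-\ge0$ and $\ker L_-=\operatorname{span}\{w\}$. The operator $L_+$ has exactly one negative eigenvalue, which is simple with a radial eigenfunction, and $\ker L_+=\operatorname{span}\{\partial_1w,\dots,\partial_Nw\}$. Moreover,
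\begin{equation}\label{scaling}
L_+w=-(p-1)w^p,\qquad L_+\Big(\frac w{p-1}+\frac{x\cdot\nabla w}2\Big)=-w .
\end{equation}
If $N=1$, then
\begin{equation}\label{explicit}
V=\frac{p+1}2\sech^2(kx),\qquad k=\frac{p-1}2=\frac1{\ell-1},\qquad \ell=\frac{p+1}{p-1},
\end{equation}
and the eigenvalues of $L_+$ on even functions are $1-k^2(\ell-2j)^2$ for integers $0\le j<\ell/2$.
\end{lemma}

The next lemma identifies $\eps_*$ for $p\ge3$. Its nonradial part for $N=2$, $p=3$ was checked numerically in \cite{BAZ}. For $N=3$, $p=3$ it is part of the gap property \cite{CHS,LY}. We give a direct proof.

\begin{lemma}\label{gap}
If $p\ge3$, then $L_-$ has no spectrum in $(0,1)$. Hence $\eps_*=1$.
\end{lemma}

\begin{proof}
\textbf{Step 1: A pointwise inequality.}
Let $y=-w'/w$ and $\Delta_1=\partial_r^2+\frac{N-1}r\partial_r-\frac{N-1}{r^2}$. By \eqref{eq-w}, $y'+\frac{N-1}ry=y^2-1+V$. In particular, $y$ and $y'$ are bounded and $y'(0)>0$. Since $V'=-(p-1)yV$, differentiation gives
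\begin{equation}\label{yeq}
\Delta_1y=y\big(2y'-(p-1)V\big).
\end{equation}
The function $P=r^{N-1}w^2(y-ry')$ vanishes at $0$ and at $\infty$, and \eqref{yeq} yields
\[
P'=r^Nw^2y\Big((p-1)V-\frac{2y}r\Big).
\]
Suppose that $P<0$ on a maximal open interval. There $y/r$ increases, so the last factor decreases. But $P$ vanishes at both ends of the interval, so $P'$ is negative at some point and positive at a later point. This contradiction shows that $P\ge0$. Using \eqref{yeq} again,
\[
\Big[w^2\Big(y'-\frac{p-1}{p+1}V\Big)\Big]'=\frac{N-1}{r^2}\,w^2(y-ry')\ge0 .
\]
The bracket tends to zero at infinity, so $y'\le\frac{p-1}{p+1}V$. For $H=-\Delta_1-V$ we deduce
\begin{equation}\label{super}
(H+2y')y=(p-2)Vy\ge0,\qquad Hy\ge\frac{p(p-3)}{p+1}Vy\ge0 .
\end{equation}

\textbf{Step 2: Absence of eigenvalues.}
Suppose that $L_-\phi=E\phi$ with $0<E<1$, where $\phi\neq0$ is real and is the product of a radial profile and a spherical harmonic of degree $l$. For $N=1$, the degrees $0$ and $1$ stand for even and odd functions. If $l\ge1$, let $\chi$ be the radial profile and let $Z=(l-1)(l+N-1)r^{-2}\ge0$. If $l=0$, let $\chi=w(\phi/w)'$ and $Z=2y'$. In both cases $\chi\not\equiv0$ and
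\[
(H+Z)\chi=(E-1)\chi .
\]
For $l=0$, this follows by differentiating the equation $-Y''-(\frac{N-1}r-2y)Y'=EY$ for $Y=\phi/w$. The function $\chi$ is $O(r)$ at the origin and decays exponentially. Integration by parts and \eqref{super} give
\[
(E-1)\int_0^\infty\chi^2r^{N-1}dr=\int_0^\infty\Big[y^2\big((\chi/y)'\big)^2+\chi^2\frac{(H+Z)y}y\Big]r^{N-1}dr\ge0,
\]
which contradicts $E<1$.
\end{proof}

\section{Rank One Reduction and Moments of the Spectral Measure}
Let $0<\eps<\eps_*$. Then $A\hw=-\eps\hw$ and $A\ge\eps_*-\eps$ on $X$, so $A$ is invertible on radial functions. As in \cite{BBK}, the radial problem $\cL(u,v)=\lambda(u,v)$ is equivalent to $v=\lambda A^{-1}u$ and
\begin{equation}\label{pencil}
L_+u=zA^{-1}u,\qquad z=-\lambda(\lambda+2\Gamma).
\end{equation}
This section turns \eqref{pencil} into a scalar equation and computes the two moments that we need.

\begin{lemma}\label{measure}
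One has $K\hw=0$, and $K\ge k_0$ on $X$ for some $k_0>0$. If $N=1$ and $p\ge3$, one can take $k_0=1$. For $0\le\eps<\eps_*$, put $s_*(\eps)=k_0(\eps_*-\eps)$. Then \eqref{defG} holds for $z\notin[s_*,\infty)$, with a nonzero finite positive measure $\mu_\eps$ on $[s_*,\infty)$, and $G_\eps(z)$ is jointly analytic in $(\eps,z)$. For $0\le\eps_1<\eps_2<\eps_*$,
\begin{equation}\label{mono}
G_{\eps_1}(z)\le G_{\eps_2}(z)\quad(0<z<s_*(\eps_2)),\qquad G_{\eps_1}(z)\ge G_{\eps_2}(z)\quad(z<0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{scaling}, $\ip\hw{L_+\hw}=-b$. Thus $\ip g\hw=1$, $K\hw=0$, and $X$ reduces $K$. For radial $u\in H^2$, put $\tilde u=u-\ip gu\hw$. Then
\[
Ku=L_+\tilde u,\qquad \ip u{Ku}=\ip{\tilde u}{L_+\tilde u},\qquad\ip{\tilde u}{L_+\hw}=0 .
\]
If $\ip u{Ku}<0$, then $L_+$ would be negative definite on the plane spanned by $\hw$ and $\tilde u$, contrary to Lemma~\ref{known}. If $Ku=0$, then $\tilde u=0$, because $L_+$ has no radial kernel. The essential spectrum of $K$ is $[1,\infty)$, so $K\ge k_0>0$ on $X$.

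If $N=1$ and $p\ge3$, then $\ell\le2$, and $L_+$ has only one even eigenvalue below $1$. Since $K\ge L_+$, the min--max principle shows that $0$ is the only even eigenvalue of $K$ below $1$. Hence $K\ge1$ on $X$.

We now work in $X$. The bounded self-adjoint operator $A^{-1/2}K^{-1}A^{-1/2}$ is positive and injective, with norm at most $1/s_*$. Its inverse $S$ is self-adjoint and $S\ge s_*$. The nonzero spectrum of $K^{-1}A^{-1}$ equals that of $S^{-1}$. Therefore $K-zA^{-1}$ is invertible for $z\notin[s_*,\infty)$, and its inverse is analytic in $(\eps,z)$. For any $z\in\C$, the formulas
\[
\varphi=A^{-1/2}u_0,\qquad u_0=K^{-1}(zA^{-1/2}\varphi+bf)
\]
give a bijection between the solutions $u_0\in H^2\cap X$ and $\varphi\in D(S)$ of
\begin{equation}\label{equiv}
(K-zA^{-1})u_0=bf\qquad\text{and}\qquad(S-z)\varphi=bA^{1/2}f,
\end{equation}
and $\ip f{u_0}=\ip{A^{1/2}f}\varphi$. So \eqref{defG} holds with $\mu_\eps$ the spectral measure of $S$ for the vector $\sqrt b\,A^{1/2}f$. This vector is nonzero because $w^p$ is not a multiple of $w$. Finally, $A^{-1}$ increases with $\eps$, and $K-zA^{-1}$ is positive definite for real $z<s_*$. This gives \eqref{mono}.
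\end{proof}

For $0<\eps<\eps_*$ we set $\beta=\eps b$ and define the characteristic function
\begin{equation}\label{char}
d_\eps(z)=\frac\beta z+G_\eps(z)-1=\int\frac{d(\mu_\eps-\beta\delta_0)(s)}{s-z}-1 .
\end{equation}
The subscript $\eps$ is omitted when $\eps$ is fixed.

\begin{lemma}\label{rankone}
For $z\notin[0,\infty)$, the equation $L_+u=zA^{-1}u$ has a nonzero radial $H^2$ solution if and only if $d(z)=0$. The solution is unique up to a factor, and it can be normalized so that
\begin{equation}\label{pairing}
\int uA^{-1}u\,dx=b\,d'(z).
\end{equation}
A nonzero radial $H^2$ solution also exists for every $z>0$ that satisfies \eqref{principal}.
\end{lemma}

\begin{proof}
Write $u=a\hw+u_0$ with $u_0\in X$, and let $c=\ip gu$. Then $L_+u=Ku_0-bc(\hw+f)$, so the equation becomes
\begin{equation}\label{system}
a=\frac{\beta c}z,\qquad(K-zA^{-1})u_0=bcf,\qquad c=a+\ip f{u_0}.
\end{equation}
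Let $z\notin[0,\infty)$. If $c=0$, then $u=0$. If $c=1$, the first two equations determine $u$, and the third reads $d(z)=0$. Since $A$ and $S$ commute with complex conjugation, \eqref{equiv} gives
\[
\int uA^{-1}u\,dx=-\frac{a^2}\eps+\int\varphi^2\,dx=-\frac{b\beta}{z^2}+bG'(z)=b\,d'(z).
\]
Now let $z>0$ satisfy \eqref{principal}. The inequality there shows that $\varphi=b(S-z)^{-1}A^{1/2}f$ is well defined by the functional calculus and lies in $D(S)$. By \eqref{equiv} and the equality in \eqref{principal}, we obtain a solution of \eqref{system} with $c=1$.
\end{proof}

Scalar characteristic equations of this kind are used for nonlocal eigenvalue problems by de Groen and Karadzhov \cite{DGK} and by Chi, Kong and Wei \cite{CKW}. In \cite{CKW}, moments of the spectral measure are computed from \eqref{scaling}, and the same technique applies here.

\begin{lemma}\label{moments}
For $0\le\eps<\eps_*$,
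\begin{equation}\label{exactmoments}
G_\eps(0)=\int\frac{d\mu_\eps(s)}s=1+b\Big(\frac N4-\frac1{p-1}\Big),\qquad\mu_\eps(\R)=M-\eps b\|f\|^2\le M .
\end{equation}
In particular, $G_\eps(0)\le1$ if and only if $p\le1+4/N$.
\end{lemma}

\begin{proof}
Let $q$ be the radial solution of $L_+q=\hw$. By \eqref{scaling}, $\ip\hw q=\frac N4-\frac1{p-1}$. Also $\ip gq=-1/b$, so $Kq=\hw-g=-f$. Hence
\[
G_\eps(0)=b\ip f{K^{-1}f}=-b\ip fq=1+b\ip\hw q .
\]
Next, $\mu_\eps(\R)=b\ip f{Af}=b\ip g{L_-g}-\eps b\|f\|^2$. Since $g=\frac{p-1}bV\hw$ and $L_-\hw=0$,
\[
b\ip g{L_-g}=\frac{(p-1)^2}b\int\hw^2|\nabla V|^2\,dx=M .\qedhere
\]
\end{proof}

\section{Existence and Location Estimates for the Principal Zero}
In this section $0<\eps<\eps_*$. The first lemma is a scalar form of Pontryagin's theorem on eigenvalues of nonpositive type; compare the eigenvalue counts in \cite{KKS,ChP}. We include an elementary proof, which also covers zeros in the support of $\mu$.

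\begin{lemma}\label{zero}
Exactly one $\zeta\ne0$ with $\Im\zeta\ge0$ satisfies \eqref{principal}. Moreover:
\begin{enumerate}
\item[(a)] every nonreal zero of $d$ equals $\zeta$ or $\bar\zeta$, and is simple;
\item[(b)] if $d(z)\ge0$ for some $z<0$, then $\zeta<0$;
\item[(c)] if $d(z)\le0$ for some $z\in(0,s_*)$, then $\zeta\in(0,s_*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi_z(s)=z/(s-z)$. For $z\ne0$, condition \eqref{principal} is equivalent to
\begin{equation}\label{phi}
z=\beta+\int\phi_z\,d\mu,\qquad\int|\phi_z|^2\,d\mu\le\beta .
\end{equation}
Taking the imaginary part of $d(z)=0$ shows that every nonreal zero satisfies \eqref{phi} with equality. A real zero outside the support of $\mu$ satisfies \eqref{phi} exactly when $d'(z)\le0$.

\textbf{Step 1: Uniqueness.}
Let $z_1\ne z_2$ satisfy \eqref{principal}. Subtracting the two equations gives $\int\phi_{z_1}\phi_{z_2}\,d\mu=\beta$. Hence
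\[
\int|\phi_{z_1}-\overline{\phi_{z_2}}|^2\,d\mu\le\beta+\beta-2\beta=0 .
\]
So $\phi_{z_1}(s)=\phi_{\bar z_2}(s)$ for some $s>0$, which means $z_1=\bar z_2$. This proves uniqueness in the closed upper half-plane. At a multiple nonreal zero $z$ we would have $\int\phi_z^2\,d\mu=\beta$, and the same computation would give $z=\bar z$. Thus (a) holds.

Since $d(z)\to\pm\infty$ as $z\to0^\pm$, the largest negative zero in case (b) and the smallest positive zero in case (c) exist and have $d'\le0$. This proves (b) and (c).

\textbf{Step 2: Existence.}
Suppose first that $\mu$ consists of $n$ atoms $s_1<\dots<s_n$. Then $d$ is rational with $n+1$ simple poles and $d(\infty)=-1$, so it has $n+1$ zeros. Assume that all of them are real with $d'>0$. Each interval between consecutive poles then contains at most one zero. The intervals $(-\infty,0)$, $(0,s_1)$ and $(s_n,\infty)$ contain none, since $d$ has the same sign at both ends of each. This leaves at most $n-1$ zeros, a contradiction. So \eqref{phi} has a solution.

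In general, choose simple functions $\pi_n:[s_*,\infty)\to[s_*,\infty)$ with $\pi_n(s)\to s$ pointwise. Applying the previous case to the image of $\mu$ under $\pi_n$, we obtain $z_n$ with $\Im z_n\ge0$ such that $F_n=\phi_{z_n}\circ\pi_n$ satisfies
\[
z_n=\beta+\int F_n\,d\mu,\qquad\int|F_n|^2\,d\mu\le\beta .
\]
The sequence $z_n$ is bounded, so we may assume $z_n\to\zeta$. If $\zeta=0$, then $F_n\to0$ uniformly and $z_n\to\beta$, which is absurd. By Fatou's lemma, $\mu(\{\zeta\})=0$ and $\int|\phi_\zeta|^2d\mu\le\beta$. The functions $F_n$ are bounded in $L^2(\mu)$ and converge to $\phi_\zeta$ almost everywhere. Since $\mu$ is finite, they converge in $L^1(\mu)$. Thus $\zeta$ satisfies \eqref{phi}.
\end{proof}

The following estimate is the source of the stabilization.

\begin{lemma}\label{location}
One has $|\zeta-\beta|^2\le\beta M$. Suppose that $G(-a)\le1$ for some $a\in[0,\beta)$. Then either $\zeta>0$, or $\zeta$ is nonreal and
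\begin{equation}\label{realpart}
2\Re\zeta\ge\beta-a .
\end{equation}
In both cases
\begin{equation}\label{bound}
\Gamma_c(\eps)^2\le\frac{\beta M}{2(\beta-a)} .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{phi}, \eqref{exactmoments} and the Cauchy--Schwarz inequality.

Suppose that $\zeta=-t<0$. Then $G(-t)=1+\beta/t>G(-a)$, so $t<a$. Since $t\mapsto tG(-t)$ is increasing, we get $t+\beta=tG(-t)\le aG(-a)\le a$. This contradicts $a<\beta$.

Now let $\zeta$ be nonreal, and put $d\nu=|s-\zeta|^{-2}d\mu$ and $n=\nu(\R)$. The equation $d(\zeta)=0$ reads
\[
\int s\,d\nu+\bar\zeta\Big(\frac\beta{|\zeta|^2}-n\Big)=1 .
\]
Therefore $n=\beta/|\zeta|^2$ and $\int s\,d\nu=1$. Set $\alpha=2\Re\zeta+a$. We have
\[
|s-\zeta|^2=(s+a)(s-\alpha)+|\zeta+a|^2,\qquad|\zeta+a|^2=|\zeta|^2+a\alpha .
\]
Dividing the first identity by $s+a$ and integrating against $\nu$, we obtain
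\begin{equation}\label{identity}
G(-a)=1-\alpha n+|\zeta+a|^2\int\frac{d\nu(s)}{s+a}.
\end{equation}
By the Cauchy--Schwarz inequality, the last integral is at least $n^2/(1+an)$. Hence $G(-a)\le1$ implies
\[
\alpha(1+an)\ge n|\zeta+a|^2=\beta+an\alpha ,
\]
that is, $\alpha\ge\beta$. This is \eqref{realpart}. Together with $(\Im\zeta)^2\le\beta M$, it gives \eqref{bound}. If $\zeta>0$, then $\Gamma_c=0$ and \eqref{bound} is trivial.
\end{proof}

On the line, we next show that $\zeta$ never lies in the continuous spectrum. For the unforced equation, the absence of embedded eigenvalues is studied in \cite{CGP,Kim}. Our proof for $\eps>0$ uses the explicit potential \eqref{explicit}.

\begin{lemma}\label{embedded}
If $N=1$, then $\zeta\notin[1-\eps,\infty)$.
\end{lemma}

\begin{proof}
Suppose that $\zeta=\omega^2\ge1-\eps$ with $\omega>0$. Let $u$ be the even solution given by Lemma~\ref{rankone}, and put $U=(u,\omega A^{-1}u)^T$. In the variable $\xi=kx$, the function $U$ is a nonzero, even, square integrable solution of
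\begin{equation}\label{ode}
U''=(Q-D\sech^2\xi)U,\quad
Q=(\ell-1)^2\begin{pmatrix}1&-\omega\\-\omega&1-\eps\end{pmatrix},\quad
D=\begin{pmatrix}\ell(\ell+1)&0\\0&\ell(\ell-1)\end{pmatrix}.
\end{equation}
Since $\det Q\le0$ and $\omega\ne0$, the eigenvalues of $Q$ are $m^2$ and $-\tau^2$, where
\[
m>\ell-1,\qquad\tau\ge0 .
\]
Let $c_0$ and $c^\perp$ be corresponding eigenvectors. Both entries of $c_0$ are nonzero.

The coefficients of \eqref{ode} converge exponentially as $\xi\to\infty$. By asymptotic integration \cite[Chapter~3]{CL}, there is a basis of solutions asymptotic to $e^{\pm m\xi}c_0$ and $e^{\pm i\tau\xi}c^\perp$. When $\tau=0$, the last two are replaced by $c^\perp$ and $\xi c^\perp$. Thus the solutions in $L^2(1,\infty)$ form a one-dimensional space.

We construct a generator of this space as a series
\begin{equation}\label{series}
U_*(\xi)=\sum_{j\ge0}c_j\sech^{m_j}\xi,\qquad m_j=m+2j,\qquad\xi>0 .
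\end{equation}
Since $(\sech^n\xi)''=n^2\sech^n\xi-n(n+1)\sech^{n+2}\xi$, equation \eqref{ode} amounts to
\begin{equation}\label{recurrence}
(m_{j+1}^2-Q)c_{j+1}=\big(m_j(m_j+1)-D\big)c_j,\qquad j\ge0 .
\end{equation}
The matrix on the left is invertible. The matrix on the right is singular only if $m_j\in\{\ell-1,\ell\}$. As $m>\ell-1$, this requires $j=0$ and $m=\ell$. In that case the kernel is spanned by $(1,0)^T$ and does not contain $c_0$. Therefore $c_j\ne0$ for every $j$.

For large $j$, \eqref{recurrence} gives $c_{j+1}=\big((1-\frac3{2j})I+O(j^{-2})\big)c_j$. Equivalently,
\[
(j+1)^{3/2}c_{j+1}=(I+E_j)\,j^{3/2}c_j,\qquad\|E_j\|=O(j^{-2}).
\]
Since $\sum\|E_j\|<\infty$ and no $c_j$ vanishes, $j^{3/2}c_j$ converges to a limit $c_\infty\ne0$. In particular, \eqref{series} converges for $\xi>0$, can be differentiated termwise, and defines a nonzero decaying solution. With $t=\sech^2\xi$,
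\[
U_*'(\xi)=-t^{m/2}\sqrt{1-t}\,\sum_{j\ge0}m_jc_jt^j .
\]
Here $m_jc_j=(2c_\infty+o(1))j^{-1/2}$, and $\sqrt{1-t}\sum_{j\ge1}j^{-1/2}t^j\to\sqrt\pi$ as $t\uparrow1$. Hence
\[
U_*'(0^+)=-2\sqrt\pi\,c_\infty\ne0 .
\]
But $U$ is a nonzero multiple of $U_*$ on $(0,\infty)$, and $U'(0)=0$ because $U$ is smooth and even. This is a contradiction.
\end{proof}

\section{Spectrum Analysis of the Linearized Operator}
We now return to $\cL$. The next two lemmas describe the part of its spectrum that is not governed by $\zeta$.

The operator $\cL$ is a relatively compact perturbation of an operator with constant coefficients. By the Fourier transform, its Fredholm essential spectrum consists of those $\lambda$ for which $-\lambda(\lambda+2\Gamma)=(1+|\xi|^2)(1-\eps+|\xi|^2)$ for some $\xi\in\R^N$. This is the set
\begin{equation}\label{ess}
\Sigma=\{\lambda\in\C:\ -\lambda(\lambda+2\Gamma)\in[1-\eps,\infty)\}.
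\end{equation}
Every component of $\C\setminus\Sigma$ contains real points of arbitrarily large modulus. Such points belong to the resolvent set, because $\cL$ is a bounded perturbation of a skew-adjoint operator. By the analytic Fredholm theorem, $\sigma(\cL)\setminus\Sigma$ consists of isolated eigenvalues of finite multiplicity.

\begin{lemma}\label{below}
Let $0<\eps<\eps_*$. If $\lambda\in\sigma(\cL)$ and $z=-\lambda(\lambda+2\Gamma)\notin[0,\infty)$, then $\lambda$ is an eigenvalue, its eigenfunctions are radial, and $d(z)=0$. If $z$ is nonreal, then $\lambda$ is algebraically simple. If $\Gamma>0$, then $0$ is an isolated eigenvalue of algebraic multiplicity $N$.
\end{lemma}

\begin{proof}
By \eqref{ess}, $\lambda$ is an eigenvalue. The radial functions and their orthogonal complement are both invariant. Suppose that an eigenfunction $(u,v)$ lies in the complement, so that
\[
Av=\lambda u,\qquad L_+u=-(\lambda+2\Gamma)v .
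\]
Since $z\ne0$, we have $v\ne0$, $L_+u\ne0$ and $v\perp\ker L_+$. Also $v\perp w$, so $\ip v{Av}>0$ by \eqref{epsstar}. On the complement $L_+\ge0$, so $\ip u{L_+u}>0$. Then
\[
z|\ip uv|^2=\ip v{Av}\ip u{L_+u}>0,
\]
contrary to $z\notin[0,\infty)$. Hence the eigenfunctions are radial. By Lemma~\ref{rankone}, $d(z)=0$ and the eigenspace is spanned by a single $(u,v)$.

If $(\cL-\lambda)(u_1,v_1)=(u,v)$, we may take $(u_1,v_1)$ radial. Eliminating $v_1$ gives
\[
(L_+-zA^{-1})u_1=-2(\lambda+\Gamma)A^{-1}u .
\]
We multiply by $u$, integrate and use \eqref{pairing} to obtain $(\lambda+\Gamma)d'(z)=0$. For nonreal $z$, this is impossible by Lemma~\ref{zero}(a).

Finally, let $\Gamma>0$ and suppose that $\cL(u,v)=(\chi,0)$ with $\chi\in\ker L_+$. Then $Av=\chi$ and $L_+u=-2\Gamma v$. The first equation gives $v\perp w$, and the second gives $v\perp\ker L_+$. So $\ip v{Av}=\ip v\chi=0$, which forces $v=0$, $\chi=0$ and $u\in\ker L_+$. Therefore $\ker\cL^2=\ker\cL=\ker L_+\times\{0\}$.
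\end{proof}

The next proof is an index argument of the type used by Grillakis \cite{Gr}.

\begin{lemma}\label{above}
For every $\Gamma\ge0$, the operator $\cL$ is unstable if $\eps>\eps_*$, and it is not strictly spectrally stable if $\eps=\eps_*$.
\end{lemma}

\begin{proof}
If $\eps>1$, then $\Sigma$ contains positive numbers. Let $\eps_*<\eps\le1$, and let $P_Y$ be the orthogonal projection onto $Y=(\ker L_+)^\perp$. Consider the self-adjoint operators
\[
T_t=P_YAP_Y+tL_+^{-1}=L_+-\eps+tL_+^{-1}+(p-1)P_YVP_Y\quad\text{on }Y,\qquad t\ge0 .
\]
For $t>0$, the essential spectrum of $T_t$ is $\{s-\eps+t/s:s\ge1\}\subset(0,\infty)$. The second min--max value of $T_t$ is continuous in $t$. It is negative at $t=0$, by \eqref{epsstar} and $Aw=-\eps w$. It is positive for $t>1/4$, since $T_t\ge2\sqrt t-\eps$ on the positive spectral subspace of $L_+$, which has codimension one in $Y$. Hence $T_tv=0$ for some $t>0$ and $v\ne0$, and so $L_+Av=-tv$. If $\lambda>0$ solves $\lambda(\lambda+2\Gamma)=t$, then $(Av/\lambda,v)$ is an eigenfunction of $\cL$ with eigenvalue $\lambda$.

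If $\eps=\eps_*=1$, then $0$ is a nonisolated point of $\Sigma$. If $\eps=\eps_*<1$, the infimum \eqref{epsstar} lies below the essential spectrum and is attained at some $v$, with $Av\in\ker L_+$. Then $(-2\Gamma L_+^{-1}v,v)\in\ker\cL^2$, so the algebraic multiplicity of $0$ exceeds $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first prove (i). In view of Lemmas~\ref{gap} and~\ref{above}, we may assume $\eps<\eps_*$. By Lemmas~\ref{rankone} and~\ref{below}, the roots of
\begin{equation}\label{quadratic}
\lambda^2+2\Gamma\lambda+z=0
\end{equation}
are eigenvalues of $\cL$ for every zero $z\notin[0,\infty)$ of $d$, and all other points of $\sigma(\cL)$ solve \eqref{quadratic} with $z\ge0$. The latter points lie in $[-2\Gamma,0]\cup\{\Re\lambda=-\Gamma\}$. When $\Gamma>0$, those different from $0$ stay away from the imaginary axis, because $0$ is isolated in the spectrum. When $\Gamma=0$, strict stability fails since $\Sigma\subset i\R$.

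If $\zeta>0$, then $d$ has no zeros outside $[0,\infty)$ by Lemma~\ref{zero}. So $\cL$ is strictly spectrally stable for $\Gamma>0$, and $\sigma(\cL)\subset i\R$ for $\Gamma=0$. If $\zeta<0$, then \eqref{quadratic} with $z=\zeta$ has a positive root for every $\Gamma$.

If $\zeta$ is nonreal, then $\zeta$ and $\bar\zeta$ are the only zeros outside $[0,\infty)$. They give the simple eigenvalues $-\Gamma\pm\sqrt{\Gamma^2-\zeta}$ and their conjugates, where the square root has positive real part. Put $\lambda_+=-\Gamma+\sqrt{\Gamma^2-\zeta}$. From
\[
2\big(\Re\sqrt{\Gamma^2-\zeta}\big)^2-2\Gamma^2=|\Gamma^2-\zeta|-(\Gamma^2+\Re\zeta),\qquad
|\Gamma^2-\zeta|^2-(\Gamma^2+\Re\zeta)^2=(\Im\zeta)^2-4\Gamma^2\Re\zeta,
\]
we see that $\Re\lambda_+$ has the sign of $(\Im\zeta)^2-4\Gamma^2\Re\zeta$, which is the sign of $\Gamma_c-\Gamma$. At $\Gamma=\Gamma_c<\infty$ we have $\lambda_+=-i\sqrt{\Re\zeta}$ and
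\[
\Re\frac{d\lambda_+}{d\Gamma}=-\Re\frac{\lambda_+}{\lambda_++\Gamma}=-\frac{\Re\zeta}{\Re\zeta+\Gamma^2}<0 .
\]
This proves (i).

\medskip\noindent\textbf{The case $p\le1+4/N$.}
By Lemma~\ref{moments}, $G_\eps(0)\le1$. Lemma~\ref{location} with $a=0$ gives $\Gamma_c^2\le M/2$.

Near a value of $\eps$ where $\zeta$ is nonreal, $\zeta$ is analytic in $\eps$ by Lemma~\ref{zero}(a) and the implicit function theorem. Suppose instead that $\zeta(\eps_0)>0$ and that $\eps_n\to\eps_0$ with $\zeta(\eps_n)$ nonreal. By Lemma~\ref{location}, the numbers $\zeta(\eps_n)$ are bounded and $\Re\zeta(\eps_n)\ge\eps_nb/2$. A nonreal limit point would be a zero of $d_{\eps_0}$, which is impossible. So $\Gamma_c(\eps_n)\to0$, and $\Gamma_c$ is continuous.

If $p<1+4/N$, choose $z\in(0,s_*(0))$ with $G_0(z)<1$. Then $d_\eps(z)<0$ for small $\eps$, and $\zeta>0$ by Lemma~\ref{zero}(c).

If $p=1+4/N$, then $G_\eps(0)=1$, so $d_\eps>0$ on $(0,s_*)$. By Lemma~\ref{location}, $\zeta$ is not negative and $\zeta\to0$ as $\eps\to0$. Hence $\zeta$ is nonreal for small $\eps$. Since $|s-\zeta|/s\to1$ uniformly for $s\ge s_*$, identity \eqref{identity} with $a=0$ gives
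\[
\frac{2\Re\zeta}{|\zeta|^2}=\frac{\int s^{-1}|s-\zeta|^{-2}d\mu_\eps}{\int|s-\zeta|^{-2}d\mu_\eps}
=(1+o(1))\frac{G_\eps''(0)}{2G_\eps'(0)}\longrightarrow\frac{G_0''(0)}{2G_0'(0)}\in(0,\infty).
\]
In particular $\Im\zeta/|\zeta|\to1$, and \eqref{limit} follows. This proves (ii).

\medskip\noindent\textbf{The case $p>1+4/N$.}
Now $G_0(-t)$ decreases strictly from $G_0(0)>1$ to $0$ as $t$ increases from $0$ to $\infty$. So $\Lambda$ is well defined. The function $u=b(K+\Lambda^2L_-^{-1})^{-1}f$ satisfies $\ip gu=1$ and $L_+u=-\Lambda^2L_-^{-1}u-b\hw$. Hence $L_-L_+u=-\Lambda^2u$, and $\Lambda$ is the unstable eigenvalue of the unforced problem.

Fix $t\in(0,\Lambda^2)$. Then $d_\eps(-t)\to G_0(-t)-1>0$ as $\eps\to0$, so $\zeta<0$ for small $\eps$ by Lemma~\ref{zero}(b). For every $\eps<\eps_*$, \eqref{mono} gives $G_\eps(-\Lambda^2)\le1$. Lemma~\ref{location} with $a=\Lambda^2$ completes the proof of (iii).

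\medskip\noindent\textbf{The case $N=1$, $3\le p<5$.}
For $N=1$ and $p\ge3$ we have $\eps_*=k_0=1$, so $s_*=1-\eps$. Lemmas~\ref{zero}(c) and~\ref{embedded} give
\begin{equation}\label{criterion}
\Gamma_c(\eps)=0\iff\zeta(\eps)>0\iff d_\eps(z)\le0\ \text{ for some }z\in(0,1-\eps).
\end{equation}
Let $\mathcal I$ be the set of $\eps\in(0,1)$ with this property. By (ii), $\mathcal I$ contains all small $\eps$. By \eqref{mono}, $\eps\in\mathcal I$ implies $(0,\eps]\subset\mathcal I$. On $(0,1)\setminus\mathcal I$ the principal zero is nonreal, so this set is open. If $\eps\in\mathcal I$ and $z$ is as in \eqref{criterion}, then
\[
\eps b\le z\big(1-G_\eps(z)\big)<(1-\eps)\big(1-G_\eps(0)\big)=(1-\eps)\,b\,\frac{5-p}{4(p-1)} .
\]
Thus $\mathcal I=(0,\eps_c]$ with $\eps_c<\frac{5-p}{3p+1}$. Together with (ii), this proves (iv).

\medskip\noindent\textbf{The case $N=1$, $p\ge5$.}
Here $G_\eps(z)>G_\eps(0)\ge1$ on $(0,1-\eps)$, so $\Gamma_c(\eps)>0$ by \eqref{criterion}. For $p=5$, $\Gamma_c$ is finite by (ii). For $p>5$, we apply Jensen's inequality to the concave function $s/(s+\Lambda^2)$ and the measure $s^{-1}d\mu_0$. This gives
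\[
1=G_0(-\Lambda^2)\le\frac{G_0(0)M}{M+\Lambda^2G_0(0)},\qquad\text{that is,}\qquad\Lambda^2\le M\Big(1-\frac1{G_0(0)}\Big).
\]
From \eqref{explicit} one computes
\[
b=\frac{2(p^2-1)}{p+3},\qquad M=\frac{(p-1)^4(p+1)^2}{(3p+1)(5p-1)},\qquad G_0(0)=\frac{(p-1)^2}{2(p+3)} .
\]
Hence $\Lambda^2/b\to0$ as $p\downarrow5$, and the second claim of (v) follows from (iii).

It remains to let $p\to\infty$. By \eqref{explicit}, $\hw=(1+o(1))e^{-|x|}$ uniformly on $\R$, and
\[
\int V\to2,\qquad\int V^2\sim\frac{2p}3,\qquad\int V^3\sim\frac{4p^2}{15},\qquad\int(V')^2\sim\frac{2p^3}{15}.
\]
Also $b\sim2p$ and $g=(\frac12+o(1))V\hw$. For $u=V-\ip\hw V\hw\in X$, it follows that
\[
b\ip fu^2\sim\frac{2p^3}9,\qquad\ip u{Ku}=\ip V{L_+V}+b\ip gV^2\sim\frac{4p^3}{45}.
\]
By Lemma~\ref{gap}, $\int((\phi')^2-V\phi^2)\ge-\ip\hw\phi^2$ for all real $\phi\in H^1$. Take $\phi=v+\chi(\cdot/R)$, where $v=A^{-1}u$ and $\chi$ is a smooth cutoff equal to $1$ near the origin, and let $R\to\infty$. Since $\eps<1$, we obtain
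\[
\ip u{A^{-1}u}=2\ip Vv-\ip v{Av}\le\Big(\int\hw\Big)^2=O(1).
\]
The Cauchy--Schwarz inequality now gives, uniformly in $\eps\in(0,1)$,
\[
G_\eps(-p^2)\ge\frac{b\ip fu^2}{\ip u{Ku}+p^2\ip u{A^{-1}u}}=\frac52+o(1).
\]
Therefore $d_\eps(-p^2)>0$ for large $p$, and $\zeta<0$ by Lemma~\ref{zero}(b). This proves (v).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cubic}]
The assumption on $h$ means that $0<\eps<1=\eps_*$, and $\gamma-\gamma_c(\kappa)$ has the sign of $\Gamma-\Gamma_c(\eps)$. By Theorem~\ref{main}(ii), $\gamma_c(\kappa)<\sqrt{2M}$. We work with \eqref{scaled}. Since $H^2$ is an algebra, for each $T>0$ the time-$T$ map $\mathcal F_T$ is defined and smooth near $W$ in $H^2$. It commutes with translations, and $D\mathcal F_T(W)=e^{T\cL}$.

Suppose that $\Gamma<\Gamma_c$. Then $e^{T\cL}$ has spectral radius greater than one on radial functions. A fixed point of a $C^2$ map in a Banach space whose derivative has this property is Lyapunov unstable \cite[Theorem~5.1.5]{Henry}.

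Suppose that $\Gamma>\Gamma_c$, and let $\Pi$ be the spectral projection onto $\ker\cL=\operatorname{span}\{\partial_jW\}$. By elliptic regularity, the resolvent of $\cL$ also acts on $H^1$. We claim that it is uniformly bounded there for $\Re\lambda\ge0$ and $|\lambda|\ge1$. Otherwise there are $\lambda_n$ and $U_n\in H^3$ with
\[
\Re\lambda_n\ge0,\qquad|\lambda_n|\to\infty,\qquad\|U_n\|_{H^1}=1,\qquad\|(\lambda_n-\cL)U_n\|_{H^1}\to0 .
\]
Since $\cL U_n$ is bounded in $H^{-1}$, we have $U_n\to0$ in $H^{-1}$, and hence in $L^2$. Write
\[
\cL+\Gamma=J\mathcal H,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\mathcal H=\begin{pmatrix}L_+&\Gamma\\\Gamma&A\end{pmatrix}.
\]
Then $\ip{\mathcal HU_n}{U_n}\to1$. As $J$ is skew-symmetric,
\[
(\Re\lambda_n+\Gamma)\ip{\mathcal HU_n}{U_n}=\Re\ip{\mathcal HU_n}{(\lambda_n-\cL)U_n}\to0 .
\]
This contradicts $\Gamma>0$ and proves the claim.

The Gearhart--Pr\"uss theorem \cite{Pruss} states that a $C_0$ semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded on $\{\Re\lambda\ge0\}$. Applied on $\ker\Pi$, it shows that $e^{t\cL}-\Pi$ decays exponentially in the operator norm of $H^1$. The same holds on the domain $H^3$, and on $H^2$ by interpolation.

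Fix $T$ with $\|e^{T\cL}-\Pi\|_{H^2\to H^2}\le1/4$. For small real $U\in H^2$, write $\Pi U=a\cdot\nabla W$, where $|a|\le C\|U\|_{H^2}$. Then
\[
\mathcal F_T(W+U)=W(\cdot+a)+(e^{T\cL}-\Pi)U+O(\|U\|_{H^2}^2).
\]
Thus, after time $T$, the solution lies within $\frac12\|U\|_{H^2}$ of $W(\cdot+a)$. By translation invariance we can iterate this estimate. The errors and the successive shifts decrease geometrically, and local well-posedness controls the intermediate times. This gives exponential convergence to a translate of $W$.
\end{proof}

\end{document}
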